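\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\hi}{\operatorname{top}}
\newcommand{\Update}{\textit{update}}

\title{Universal Optimality of Dijkstra via Odd--Even Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haeupler, Hlad\'ik, Rozho\v{n}, Tarjan, and T\v{e}tek showed that Dijkstra's
algorithm, given a suitable heap, orders the vertices of every graph by distance
in time that is optimal for that graph, and that a small extension also makes an
optimal number of comparisons. We give a simpler proof of both results. The only
theorem we import is the running time of Fibonacci heaps.

The analysis rests on one counting lemma, proved by holding the even-numbered
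vertices still and moving the odd-numbered ones. It needs no probability,
volumes, or entropy. It also has no additive error, so it bounds comparisons as
well as time. The heap is an ordinary binary counter of Fibonacci heaps, in which
a single formula says where each item is.
\end{abstract}

\section{Introduction}

A graph algorithm is \emph{universally optimal} if on each graph its cost, for
the worst arc lengths, is within a constant factor of the best that any algorithm
can guarantee on that graph. Haeupler, Hlad\'ik, Rozho\v{n}, Tarjan, and
T\v{e}tek~\cite{HHRTT} proved that Dijkstra's algorithm has this property for the
problem of listing the vertices by distance from a source.

Let the graph have $n$ vertices and $m$ arcs. Let $D$ be the number of possible
answers, and let $F$ be the largest number of arcs that point forward in a
possible answer. Their theorem says that the problem needs $\Omega(m+\log D)$
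time and $\Omega(F-n+1+\log D)$ comparisons; that Dijkstra's algorithm meets the
first bound with any heap that has the \emph{working-set bound}; that an
extension of it meets both bounds; and that such a heap exists.

This paper proves all four statements, for directed and undirected graphs and
arbitrary non-negative lengths. The simplest earlier proof we know is that of van
der Hoog, Rotenberg, and Rutschmann~\cite{HRR-dijkstra}. We simplify each of its
three parts.

\subsection{Three simplifications}

The first concerns counting. A heap with the working-set bound deletes a vertex
$v$ at cost $\OO(1+\log W(v))$, where $W(v)$ counts the insertions made during
the stay of $v$ in the heap. The core of the theorem is to relate these costs to
$D$. Earlier proofs estimate a volume or a probability. We show in one paragraph,
by exhibiting enough orders, that
\[
  \prod_v W(v)\le D^4 .
\]

The second concerns comparisons. We let the vertices along unavoidable paths
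bypass the heap, and we merge them into the output once all distances are known.
Nothing is interleaved with the heap operations, the graph is not modified, and
the same counting lemma pays for the merge.

The third concerns the heap. Earlier constructions maintain invariants that keep
\emph{every} young item out of the large inner heaps. This is unnecessary. A
plain binary counter does put some young items into large heaps, but so few that
the insertions can pay for them.

\subsection{An illustrative example}

Let the graph consist of two paths $s,x_1,\dots,x_k$ and $s,y_1,\dots,y_k$, with
$k\ge2$. Suppose the vertices enter and leave the heap in the order
$s,x_1,y_1,x_2,y_2,\dots$. Every vertex except $s$ and $y_k$ sees one other
vertex inserted while it waits, so $\prod_v W(v)=2^{2k-1}$. With other lengths, a
waiting vertex could have come out before or after the vertex it saw. It is
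tempting to multiply all these choices, but they interfere with one another:
$D=\binom{2k}{k}<2^{2k-1}$.

The interference disappears if half of the vertices stay put. With the $y_i$
fixed, each $x_i$ can go just before or just after $y_i$, independently of the
others, so $D\ge2^k$. With the $x_i$ fixed, each $y_i$ with $i<k$ can go on
either side of $x_{i+1}$, so $D\ge2^{k-1}$. Hence $\prod_vW(v)\le D^2$. The same
argument works in every graph, with the parity of the insertion number in place
of the two paths.

\subsection{Roadmap}

Section~\ref{sec:related} reviews earlier work and says what we borrow.
Sections~\ref{sec:graphs}--\ref{sec:models} set up the problem, the algorithm,
and the cost models. Section~\ref{sec:lower} proves the lower bounds.
Section~\ref{sec:efficiency} proves the counting lemma and optimality in time.
Section~\ref{sec:lookahead} adds optimality in comparisons.
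Section~\ref{sec:heap} builds the heap, and Section~\ref{sec:remarks} concludes.

\section{Related Work}\label{sec:related}

\subsection{Universal optimality of Dijkstra's algorithm}

Universal optimality originated in distributed computing~\cite{HWZ}. Our
definitions and models are those of~\cite{HHRTT}. Our lower bounds are shortened
versions of the arguments there, included to make the proof complete. Also
from~\cite{HHRTT} are the ideas of finding bottlenecks by breadth-first search,
of scanning them early, and of computing distances before ordering. The revised
version of that paper reaches the optimal number of comparisons either by
interleaving searches of a bottleneck array with the heap operations or by
recursion and a finger search tree. The appendix of~\cite{HRR-dijkstra}, which
its authors describe as not self-contained, reroutes the arcs leaving bottleneck
paths and searches these paths during the run. Inserting each vertex into a
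sorted path by a search that starts at its predecessor is the method
of~\cite{HRR-sorting} for sorting a DAG.

\subsection{Counting the orders of a set of intervals}

Lower bounds on the number of orders consistent with a set of intervals go back
to Cardinal et al.~\cite{CFJJM} and van der Hoog et al.~\cite{HKLS}. The proof
in~\cite{HRR-dijkstra} follows~\cite{HHIRTT}: it picks random points and applies
Stirling's formula, and it loses an additive $\OO(n)$ in the logarithm. The
version without this loss, which~\cite{HHRTT} cites, is proved
in~\cite{HRR-sorting} by pinning a maximum family of disjoint intervals at their
midpoints and bounding the volume of a polytope. Our Lemma~\ref{lem:count} is a
special case of that version, with an explicit constant. Pinning some elements
and moving the others is thus an old idea, which also appears in the analysis of
the bottleneck searches in~\cite{HHRTT}. What we add is the choice by parity,
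which reduces the estimate to a product of independent choices.

\subsection{Heaps with the working-set bound}

Working-set bounds for heaps were introduced by Iacono~\cite{Iacono}. Their many
variants are equivalent in the amortized sense~\cite{HHRT}. The first such heap
with constant-time decrease-key, in~\cite{HHRTT}, groups the items by age into
Fibonacci heaps and, in its revised form, locates them with a union-find
structure. The heap of~\cite{HRR-dijkstra} keeps one or two Fibonacci heaps in
each bucket, tags each with an interval of insertion times, and locates an item
by testing up to six intervals. A pointer-machine variant~\cite{HIRR} uses a
redundant counter and has inverse-Ackermann overhead. We use the non-redundant
counter of Bentley and Saxe~\cite{BS}. We address it by the highest differing
bit, as radix heaps~\cite{AMOT} commonly do with keys. We take the bit vector of
suffix minima in Section~\ref{sec:min} from~\cite{HHRTT,HRR-dijkstra}.

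\section{Distance Orders}\label{sec:graphs}

Let $G$ be a directed graph with $n>2$ vertices and $m$ arcs, without loops or
multiple arcs, in which a source $s$ reaches every vertex. Each arc $vw$ has a
real length $c(vw)\ge0$, and $d^*(v)$ is the distance from $s$ to $v$. We treat
an undirected edge as two opposite arcs that share one length; in that case $m$
counts edges. Logarithms are binary unless a base is shown.

Given a list of all the vertices, an arc is \emph{forward} if its tail comes
before its head. The list is a \emph{distance order} if a forward arc enters
every vertex other than $s$. Such a list begins with $s$. Let $D$ be the number
of distance orders, and let $F\ge n-1$ be the largest number of forward arcs in
any of them. In an undirected graph $F=m$. The \emph{distance order problem} asks
for a \emph{true} distance order, that is, one along which $d^*$ is
non-decreasing.

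The \emph{standard lengths} for a distance order $L=[v_1,\dots,v_n]$ are
$c(v_iv_j)=|i-j|$.

\begin{lemma}\label{lem:standard}
Under the standard lengths for $L$ we have $d^*(v_j)=j-1$ for all $j$, so $L$ is
the only true distance order.
\end{lemma}
\begin{proof}
By the triangle inequality, no path from $v_1$ to $v_j$ is shorter than $j-1$.
Tracing forward arcs back from $v_j$ gives a path of exactly this length.
\end{proof}

Conversely, when all distances are distinct, sorting by distance gives a distance
order, because the last arc of a shortest path is forward. So $D$ is exactly the
number of orders that arise from distinct distances.

\section{Dijkstra's Algorithm}\label{sec:dijkstra}

\subsection{A high-level view}

Each vertex passes through the states \emph{unlabeled}, \emph{labeled}, and
\emph{scanned}. At the start only $s$ is labeled, with $d(s)=0$. To \emph{scan} a
labeled vertex $v$, mark it scanned and treat each arc $vw$ as follows.
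\begin{itemize}
\item[(i)] If $w$ is unlabeled, label it and set $d(w)\gets d(v)+c(vw)$ and
$p(w)\gets v$.
\item[(ii)] If $w$ was already labeled, compare $d(v)+c(vw)$ with $d(w)$. If it
is smaller, make the same two assignments.
\end{itemize}
Thus $d(w)$ is always the length of a path from $s$ to $w$. A \emph{search} scans
labeled vertices, in any order, until none remains. Dijkstra's
algorithm~\cite{Dijkstra} is the search that always picks a labeled vertex with
smallest $d$. It outputs the vertices in scanning order.

\begin{lemma}\label{lem:search}
Every search scans the vertices in a distance order and makes at most $F-n+1$
comparisons in case (ii).
\end{lemma}
\begin{proof}
All vertices are reachable, so all are scanned. An arc treated by (i) or (ii) is
forward in the scanning order. Case (i) treats exactly one arc into each vertex
other than $s$. So the order is a distance order, and at most $F-(n-1)$ arcs are
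left for (ii).
\end{proof}

\begin{lemma}\label{lem:greedy}
Suppose every vertex scanned so far had $d=d^*$ when it was scanned, and $v$ is a
labeled vertex with smallest $d$. Then $d(v)=d^*(v)\le d^*(z)$ for every
unscanned $z$.
\end{lemma}
\begin{proof}
The first unscanned vertex $y$ on a shortest path to $z$ is labeled and has
$d(y)=d^*(y)$. Hence $d^*(v)\le d(v)\le d(y)\le d^*(z)$. Taking $z=v$ gives
$d(v)=d^*(v)$.
\end{proof}

By these lemmas and induction, Dijkstra's algorithm outputs a true distance
order.

\subsection{Implementation using a heap}

We keep the labeled vertices in a heap with keys $d$. Labeling is an
\emph{insert}, a successful comparison in (ii) is followed by a
\emph{decrease-key}, and a \emph{delete-min} selects the next vertex to scan.

The \emph{working-set size} $W(x)$ of a deleted item $x$ is the number of
insertions from that of $x$, inclusive, up to the deletion of $x$. A heap has the
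\emph{working-set bound} if every sequence of $k$ operations, starting from the
empty heap, takes
\[
  \OO\Bigl(k+\sum_{x\text{ deleted}}\log W(x)\Bigr)
\]
time and comparisons.

\section{Complexity Models}\label{sec:models}

Algorithms are deterministic. They learn about lengths only through
\emph{comparisons}, each of which returns the sign of a linear function of the
lengths.

In the \emph{comparison model} the algorithm knows $G$ and $s$ and pays only for
comparisons. In the \emph{time model} it knows the vertices and $s$, must be
correct on every graph, and finds the arcs by reading a list of outgoing arcs for
each vertex. It pays one unit to fetch the first or next entry of a list, or to
learn that there is none, and one unit for a comparison, which may involve only
arcs already fetched. The cost of an algorithm on $G$ is its maximum over all
lengths and all orders of the lists. An algorithm is \emph{universally optimal}
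in a model if, on every $G$, its cost is at most an absolute constant times that
of any other correct algorithm.

Our upper bounds on time count all steps of a word RAM that can also add and
compare lengths in constant time.

\section{Lower Bounds}\label{sec:lower}

Given a distance order $[v_1,\dots,v_n]$, call an arc $v_iv_j$ \emph{long} if
$j\ge i+2$. All but at most $n-1$ of the forward arcs are long. Two of the three
bounds come from shrinking a long arc to length zero.

\subsection{A lower bound on time}

\begin{lemma}\label{lem:m}
In the time model, every correct algorithm has cost $\Omega(m)$ on $G$.
\end{lemma}
\begin{proof}
Fix a distance order $L=[v_1,\dots,v_n]$ with its standard lengths. The algorithm
outputs $L$, say in time $T$. Suppose we gave a long arc $v_iv_j$ length $0$,
appending it to the input if it is absent. Then $d^*(v_j)\le i-1$. But
$d^*(v_{i+1})\ge i$, since a simple path that uses the changed arc spends at
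least $i-1$ to reach it and at least $1$ after it. So $L$ would be wrong, and the
algorithm must read enough to exclude every such change.

If $G$ is directed, put $v_iv_n$, when present, last on the list of $v_i$. For
each $i\le n-2$ the algorithm must then access the list of $v_i$ and fetch all
its arcs. Hence $T\ge n-2\ge1$ and $T\ge m-2(n-1)$, which give $m\le5T$.

If $G$ is undirected, the algorithm must fetch every long edge, and for each
$i\le n-2$ it must access the list of $v_i$ or that of $v_{i+2}$. Hence
$T\ge m-n+1$ and $T\ge(n-2)/2$, which give $m\le3T+1\le4T$.
\end{proof}

\subsection{Lower bounds on comparisons}

On a fixed graph an algorithm is a ternary decision tree, which we may assume to
be finite. By Lemma~\ref{lem:standard} it has at least $D$ leaves, so its depth
is at least $\log_3D$.

\begin{lemma}\label{lem:F}
Every correct algorithm makes at least $F-n+1$ comparisons on $G$ for some
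lengths.
\end{lemma}
\begin{proof}
Discard comparisons whose function is identically zero. Let $L=[v_1,\dots,v_n]$
be a distance order with $F$ forward arcs. Near its standard lengths, $L$ remains
the only answer. Choose a positive length vector $c$ there at which no function
in the tree vanishes, and let $f_1,\dots,f_q$ be the functions tested on input
$c$. The set $U$ of vectors that give $f_1,\dots,f_q$ the same signs as $c$ does
is open, and the algorithm outputs $L$ on every non-negative vector in $U$.

Suppose $q<F-n+1$. Then there are more than $q$ long arcs, so some non-zero
vector $\delta$ supported on them has $f_1(\delta)=\dots=f_q(\delta)=0$. The
whole line through $c$ in direction $\delta$ lies in $U$. Move along it until the
length of some long arc $e=v_iv_j$ first reaches $0$. Then raise all other
lengths slightly, staying in $U$, so that they become linearly independent over
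the rationals.

Since $L$ is still a correct answer,
$d^*(v_i)\le d^*(v_{i+1})\le d^*(v_j)\le d^*(v_i)$. So shortest simple paths to
$v_i$ and to $v_{i+1}$ have equal length. By independence they use the same arcs
(edges, if $G$ is undirected), except possibly $e$, which does not touch
$v_{i+1}$. But the second path has exactly one arc touching $v_{i+1}$, and the
first has zero or two. This is a contradiction.
\end{proof}

Comparisons take time, so the three bounds combine as follows.

\begin{theorem}\label{thm:lower}
On every graph, the distance order problem requires $\Omega(m+\log D)$ time and
$\Omega(F-n+1+\log D)$ comparisons.
\end{theorem}

\section{Efficiency of Dijkstra's Algorithm}\label{sec:efficiency}

Here is the counting lemma.

\begin{lemma}\label{lem:count}
Number the vertices $v_1,\dots,v_n$ in any way, and give each $v_i$ an interval
of integers $I(v_i)\subseteq\{1,\dots,n\}$ that contains $i$. Suppose every
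$w\ne s$ has an incoming arc $vw$ with $\max I(v)<\min I(w)$. Then
$\prod_v|I(v)|\le D^4$.
\end{lemma}
\begin{proof}
Call the open real interval $(\min I(v)-\frac12,\ \max I(v)+\frac12)$ the
\emph{window} of $v$. If we put each vertex at a point of its window and read the
vertices from left to right, the hypothesis guarantees a distance order. Put each
even-numbered vertex $v_i$ at the point $i$. These points cut the window of an
odd-numbered vertex $v$ into at least
\[
  1+\lfloor|I(v)|/2\rfloor\;\ge\;(1+|I(v)|)/2\;\ge\;\sqrt{|I(v)|}
\]
pieces. Put each odd-numbered vertex into any one of its pieces, keeping all
points distinct. The resulting order reveals every choice, because different
pieces of a window are separated by even-numbered vertices. Hence
$D\ge\prod_{i\text{ odd}}\sqrt{|I(v_i)|}$. In the same way
$D\ge\prod_{i\text{ even}}\sqrt{|I(v_i)|}$. Multiply and square.
\end{proof}

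\begin{lemma}\label{lem:W}
Consider any search in which some of the vertices enter a heap when they are
labeled and leave it just before they are scanned. Then
$\sum\log W(v)\le4\log D$, the sum being over these vertices.
\end{lemma}
\begin{proof}
Number all vertices in the order they are labeled. Let $I(v)$ run from the number
of $v$ to the last number assigned before the scan of $v$ begins. If the scan of
$v$ labels $w$, then $\max I(v)<\min I(w)$, so Lemma~\ref{lem:count} applies.
Each vertex that enters the heap has $W(v)\le|I(v)|$.
\end{proof}

\begin{theorem}\label{thm:time}
With any heap that has the working-set bound, Dijkstra's algorithm takes
$\OO(m+\log D)$ time and $\OO(F+\log D)$ comparisons. In particular, it is
universally optimal in time.
\end{theorem}
\begin{proof}
Outside the heap the algorithm takes $\OO(m)$ time and, by
Lemma~\ref{lem:search}, at most $F-n+1$ comparisons. It does at most
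$2n+(F-n+1)=\OO(F)$ heap operations, which cost $\OO(F+\log D)$ by
Lemma~\ref{lem:W}. Since $F\le m$, the time matches Theorem~\ref{thm:lower}.
\end{proof}

\section{Dijkstra's Algorithm with a Final Merge}\label{sec:lookahead}

The comparison bound of Theorem~\ref{thm:time} exceeds the lower bound by
$\OO(n)$. We remove this term by sending only $\OO(\log D)$ vertices through the
heap.

\subsection{Forced vertices}

The \emph{level} of a vertex is the least number of arcs on a path to it from
$s$. A \emph{bottleneck} is a vertex alone on its level. A path climbs at most
one level per arc, so a bottleneck lies on every path from $s$ to a higher level.
Call $w$ \emph{forced} if $w=s$, or if $w$ is a bottleneck and the preceding
level also consists of a bottleneck $u$. In the second case every simple path
from $s$ to $w$ ends with the arc $uw$. The other vertices are \emph{free}.

\begin{lemma}\label{lem:free}
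There are at most $3\log D$ free vertices.
\end{lemma}
\begin{proof}
Let $n_i$ be the size of level $i$. Listing the levels one after another, each in
any order, gives a distance order. Hence
$\log D\ge\sum_i\log(n_i!)\ge\sum_i(n_i-1)$. A free vertex is on a level with
$n_i\ge2$ or is alone on the level after one. So their number is at most
$\sum_{i:\,n_i\ge2}(n_i+1)\le3\sum_i(n_i-1)$.
\end{proof}

\subsection{The algorithm}

We first make all lengths positive by replacing $c(vw)$ with the pair
$(c(vw),1)$. Pairs are added componentwise and compared lexicographically, which
takes one comparison of lengths. Any list sorted by the new distances is a true
distance order for the original lengths: it is sorted by the original distances,
and each $w\ne s$ comes after its predecessor on a shortest path. In the rest of
this section, distances are the new ones.

\begin{enumerate}
\item By breadth-first search, find the forced vertices $f_1=s,f_2,\dots,f_k$ in
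order of level.
\item Run Dijkstra's algorithm with one change. A forced vertex is not inserted
into the heap when it is labeled; it is simply the next vertex scanned.
\item Let $r(v)$ be the number of forced vertices $f$ with $d(f)\le d(v)$, so
that $r(f_i)=i$. For each free vertex $v$, in scanning order, find $r(v)$ by a
doubling search~\cite{BY} from $r(p(v))$: compare $d(v)$ with $d(f_{r(p(v))+h})$
for $h=1,2,4,\dots$ until the latter is larger or the index exceeds $k$, and
finish by binary search.
\item For $i=1,\dots,k$, output $f_i$ and then, in scanning order, the free
vertices with $r(v)=i$.
\end{enumerate}

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
The algorithm outputs a true distance order.
\end{lemma}
\begin{proof}
We claim that each vertex has $d=d^*$ when it is scanned. A forced vertex
$w\ne s$ can be labeled only by the bottleneck $u$ on the preceding level. So a
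scan labels at most one forced vertex, and by induction
$d(w)=d^*(u)+c(uw)=d^*(w)$. When a free vertex is deleted from the heap, no
forced vertex is waiting, so Lemma~\ref{lem:greedy} applies. This proves the
claim, and shows that the free vertices are scanned in non-decreasing order of
distance.

The forced vertices have strictly increasing distances, since each lies on every
path to the next. In Step~3, $r(p(v))$ is already known, because $p(v)$ is
scanned before $v$. It is at most $r(v)$, because $d(p(v))<d(v)$. So Step~3
computes $r$ correctly, and Step~4 merges two sorted lists into one.
\end{proof}

\subsection{Efficiency}

\begin{theorem}\label{thm:comparisons}
With any heap that has the working-set bound, the algorithm takes
$\OO(m+\log D)$ time and $\OO(F-n+1+\log D)$ comparisons. It is therefore
universally optimal in both time and comparisons.
\end{theorem}
\begin{proof}
Steps 1 and 4 take $\OO(m)$ time and no comparisons. Step~2 is a search, so
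outside the heap it takes $\OO(m)$ time and at most $F-n+1$ comparisons. By
Lemmas~\ref{lem:search} and~\ref{lem:free} it does at most $F-n+1+6\log D$ heap
operations. By Lemma~\ref{lem:W} they cost $\OO(F-n+1+\log D)$.

For Step~3, number the vertices in output order. Let $I(s)=\{1\}$, and for
$v\ne s$ let $I(v)$ consist of the positions after that of $p(v)$, up to and
including that of $v$. Then $\max I(p(v))<\min I(v)$, so Lemma~\ref{lem:count}
applies. If $v$ is free, $r(v)-r(p(v))$ forced vertices lie between $p(v)$ and
$v$, so the doubling search for $v$ costs $\OO(1+\log|I(v)|)$. By
Lemmas~\ref{lem:free} and~\ref{lem:count}, these costs sum to $\OO(\log D)$. Both
totals match Theorem~\ref{thm:lower}.
\end{proof}

\section{A Binary Counter with the Working-Set Bound}\label{sec:heap}

It remains to build the heap. We use the theorem of Fredman and
Tarjan~\cite{FT}: Fibonacci heaps support make-heap, insert, find-min, meld, and
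decrease-key (given the item and its heap) in $\OO(1)$ amortized time, and
delete-min on a heap of $h$ items in $\OO(1+\log h)$ amortized time.

\subsection{High-level description}

Number the items $0,1,2,\dots$ as they are inserted, and let $t$ be the number of
insertions so far. Write $\oplus$ for bitwise exclusive or, and
$\hi(y)=\lfloor\log y\rfloor$ for the position of the highest 1-bit of $y$. We
keep Fibonacci heaps $H_0,H_1,\dots$, created as needed, under a single rule:
\[
  \text{until it is deleted, item $a$ is in $H_j$ for } j=\hi(a\oplus t).
\]
Since $a<t$, the rule says that $a$ and $t$ agree above position $j$, and that in
position $j$ they have a $0$ and a $1$, respectively. In particular
$|H_j|\le2^j$.

To \emph{insert}, give the new item the number $t$, and let
$j=\hi(t\oplus(t+1))$, the position of the lowest 0-bit of $t$. Incrementing $t$
sets this bit, clears the lower ones, and leaves the higher ones alone. So we
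restore the rule by melding $H_0,\dots,H_{j-1}$ and the new item into $H_j$,
leaving $H_0,\dots,H_{j-1}$ empty. To \emph{decrease a key}, find $H_j$ by the
rule and decrease the key there. To \emph{delete the minimum}, do a delete-min on
an $H_j$ that contains it.

\subsection{Maintaining the minimum}\label{sec:min}

Let $\mu_j$ be the smallest key in $H_j$, or $\infty$ if $H_j$ is empty, and let
$M_j=\min_{i\ge j}\mu_i$. We keep a word $b$ whose bit $b_j$ is $1$ exactly when
$\mu_j<M_{j+1}$. Then $M_j=\mu_i$, where $i$ is the lowest position of a 1-bit
with $i\ge j$, and $M_j=\infty$ if there is none. Thus the lowest 1-bit of $b$
identifies a heap that contains the minimum. Also, if the bits above $j$ are
correct, one comparison recomputes $b_j$. Call this step $\Update(j)$.

An insertion into $H_j$ or a delete-min on $H_j$ changes no $\mu_i$ with $i>j$.
We follow it by $\Update(j),\Update(j-1),\dots,\Update(0)$.

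After a decrease-key in $H_j$ we do $\Update(j)$. We then update the 1-bits below
$j$, from the highest down, and stop as soon as one of them stays $1$. This
suffices. A 0-bit below $j$ stays $0$, because no $M_i$ has grown. If a bit $b_i$
below $j$ stays $1$, then $M_i=\mu_i$ is unchanged, and so are all lower bits.

The nearest 1-bit above or below a given position is found with a mask and $\hi$,
since the lowest 1-bit of $y$ is at $\hi(y\oplus(y-1))$. All arguments of $\hi$
are less than $2t$, counting the insertion in progress. We therefore tabulate
$\hi$, adding two entries per insertion by $\hi(1)=0$ and
$\hi(y)=1+\hi(\lfloor y/2\rfloor)$. So find-min, $\Update$, and locating an item
each take $\OO(1)$ amortized time.

\subsection{Efficiency}

Let $j(x)$ be the index of the Fibonacci heap from which $x$ is deleted. A long
carry can make $j(x)$ much larger than $\log W(x)$, but this is rare.

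\begin{lemma}\label{lem:carry}
In any sequence of operations with $N$ insertions,
$\sum j(x)\le2\sum\log W(x)+\OO(N)$, the sums being over the deleted items.
\end{lemma}
\begin{proof}
Suppose item $a$ is deleted from $H_j$ when the counter is $t$, so that
$W(a)=t-a$. If $t-a\ge2^{j/2}$, then $j\le2\log W(a)$. Otherwise, since the rule
puts a multiple of $2^j$ in $(a,t]$, the number $a$ is less than $2^{j/2}$ below
a multiple of $2^j$ in $[1,N]$. There are at most $N/2^j$ such multiples, and
hence at most $N/2^{j/2}$ such items. Over all $j$, these items contribute at
most $N\sum_{j\ge0}j\,2^{-j/2}=\OO(N)$.
\end{proof}

\begin{theorem}\label{thm:heap}
The heap has the working-set bound.
\end{theorem}
\begin{proof}
An insertion into $H_j$ does $\OO(1+j)$ melds and updates. At most $N/2^j$
insertions go into $H_j$, so together the insertions cost $\OO(N)$. A delete-min
on $H_j$ costs $\OO(1+j)$, because $|H_j|\le2^j$. A decrease-key costs $\OO(1)$,
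plus $\OO(1)$ for each bit below $j$ that it clears. We charge each such bit to
the update that set it, which is among those already counted. So $k$ operations
take $\OO(k+\sum j(x))$ time, and hence at most that many comparisons. Now apply
Lemma~\ref{lem:carry}.
\end{proof}

\section{Remarks}\label{sec:remarks}

Theorems~\ref{thm:lower}, \ref{thm:time}, \ref{thm:comparisons},
and~\ref{thm:heap} are the four statements promised in the introduction. The heap
uses space linear in the number of insertions, which is $\OO(n)$ in both
algorithms.

Like the heaps of~\cite{HHRTT,HRR-dijkstra}, ours relies on word operations. We
do not know whether the inverse-Ackermann overhead of~\cite{HIRR} can be avoided
on a pointer machine. We have also made no attempt to optimize the exponent $4$
in Lemma~\ref{lem:count}. The example in the introduction shows that it cannot be
lowered to $1$.

\end{document}
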